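\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A short proof of energy equality and weak uniqueness for a rigid body in a 2D viscous fluid with Navier conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravin proved that weak solutions of the ``viscous incompressible fluid + rigid body'' system in a bounded planar domain, with Navier slip-with-friction conditions, are continuous in $L^2$, satisfy the energy equality and are unique before collision. His uniqueness proof rests on $L^p$ maximal regularity. We prove all three statements without leaving the energy space and without introducing the pressure. The momentum, read in a fixed configuration, has the same $H^1$ regularity as the velocity, and it solves an equation to which the classical argument of Lions and Prodi applies.
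\end{abstract}

\section*{Introduction}

Consider a rigid body moving in a bounded planar container filled with a viscous incompressible fluid. The fluid obeys the Navier--Stokes equations and the body obeys Newton's laws. The fluid domain is itself an unknown, so two solutions need not live on the same set. For this reason the uniqueness theorem for a fluid alone \cite{LP} does not carry over at once.

For no-slip conditions, weak solutions were constructed in \cite{GLS,SMST}, among other works, and Glass and Sueur \cite{GS} proved that in 2D they are unique before collision. For Navier conditions, existence is due to Planas and Sueur \cite{PS} in $\R^3$ and to G\'erard-Varet and Hillairet \cite{GVH} in bounded domains of $\R^3$. Bravin \cite{B} treated bounded planar domains and proved continuity in time, the energy equality and uniqueness. Results of weak-strong type can be found in \cite{CNM,MNR}.

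The uniqueness proofs in \cite{GS,B,MNR} follow a common scheme. One solution is carried to the domain of the other. This creates terms which the energy does not control, and one has to show that the solution is more regular for $t>0$. In \cite{B} it is shown that $t\partial_tu$, $t\nabla^2u$ and $t\nabla p$ belong to $L^{4/3}$. This takes the R-sectoriality of the Stokes operator with Robin conditions \cite{Sh}, a perturbation argument to include the body, and a fixed point to include the motion of the domain. The energy equality is obtained separately, through a regularization in time adapted to the motion.

Here we prove the two main results of \cite{B}, Theorems \ref{th:energy} and \ref{th:unique} below, without any of these steps. After a change of variables, the position $q\in\R^3$ of the body and the velocity $v$ satisfy an equation of the form
\[
(M_qv)'=\text{viscous and quadratic terms},
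\]
where $M_q$ is the operator which represents the kinetic energy. Subtracting two such equations produces the troublesome term $(M_{q_1}-M_{q_2})v_2'$. This term never appears if the unknown is the momentum $z=M_qv$. To work with $z$ we need to know that it lies in the energy space. Now $M_q$ is a smooth multiplier followed by a Leray projection. Under Navier conditions the energy space puts no constraint on the tangential velocity, so the projection preserves it (Lemma \ref{lem:P}). The energy equality then follows from the product rule, and uniqueness from one Gr\"onwall estimate.

Several ingredients come from earlier work. The transformation of solenoidal fields is that of Inoue and Wakimoto \cite{IW}, and diffeomorphisms indexed by the position of the body are used in \cite[Proposition 1]{GS}. The compatibility of the Helmholtz decomposition with slip conditions was exploited in \cite{BMR} to construct an integrable pressure in a fixed domain. It also underlies the added-mass argument of \cite{PS}, which gives time regularity of the velocity of the body. The final estimate is that of \cite{LP}. Our contribution is to combine these through the unknown $z$.

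\section{Setting}

\subsection{The system}

Throughout, as in \cite{B}, $\Omega\subset\R^2$ is a bounded open set with smooth boundary, and $\cS_0\subset\Omega$ is compact, connected and simply connected, with smooth boundary. The body has a nonnegative integrable density on $\cS_0$, with mass $m>0$, centre of mass at the origin and moment of inertia $\mathcal J>0$. Let $Q_\theta$ be the rotation of angle $\theta$ and $x^\perp=(-x_2,x_1)$. At time $t$ the body, the fluid domain and the velocity of the body are
\begin{equation}\label{motion}
\begin{gathered}
\cS(t)=h(t)+Q_{\theta(t)}\cS_0,\qquad \cF(t)=\Omega\setminus\cS(t),\\
u_S(t,x)=h'(t)+\theta'(t)(x-h(t))^\perp,
\end{gathered}
\end{equation}
with $h(0)=0$ and $\theta(0)=0$. The density $\rho(t,\cdot)$ equals $1$ on $\cF(t)$ and is carried by the rigid motion on $\cS(t)$. The equations are
\begin{align*}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad \div u=0 &&\text{in }\cF(t),\\
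&(u-u_S)\cdot n=0,\qquad (D(u)n)\cdot\tau=-\alpha(u-u_S)\cdot\tau &&\text{on }\partial\cS(t),\\
&u\cdot n=0,\qquad (D(u)n)\cdot\tau=-\alpha u\cdot\tau &&\text{on }\partial\Omega,\\
&mh''=-\int_{\partial\cS(t)}\Sigma n,\qquad \mathcal J\theta''=-\int_{\partial\cS(t)}(x-h)^\perp\cdot\Sigma n .
\end{align*}
Here $\alpha\geq0$, $n$ is the unit normal pointing out of the fluid, $\tau$ is a unit tangent, $D(u)$ is the symmetric part of the Jacobian matrix $\nabla u=(\partial_ju_i)_{i,j}$, and $\Sigma=-p\Id+2D(u)$.

\subsection{Definition of weak solutions}

Let $\mathcal D_\sigma(\Omega)$ be the space of smooth, compactly supported, divergence-free fields, $L^2_\sigma(\Omega)$ its closure in $L^2$, and $H^1_\sigma(\Omega)=H^1(\Omega)\cap L^2_\sigma(\Omega)$. Let $\mathcal R$ be the space of rigid fields $x\mapsto\ell+rx^\perp$. An initial velocity is a field $u_0\in L^2_\sigma(\Omega)$ which is rigid on $\cS_0$.

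Given a motion $t\mapsto\cS(t)$, we say that $f\in L^\infty(0,T;L^2_\sigma(\Omega))$ has \emph{parts} $(f_F,f_S)$ if, for almost every $t$, it equals $f_F(t)$ on $\cF(t)$ and $f_S(t)$ on $\cS(t)$. The space $\mathcal V_T$ consists of the fields with parts in
\[
L^2(0,T;H^1_\sigma(\Omega))\times L^\infty(0,T;\mathcal R).
\]
The space $\mathcal W_{0,T}$ consists of the fields which vanish near $t=T$ and have parts in
\[
W^{1,\infty}(0,T;H^1_\sigma(\Omega))\times W^{1,\infty}(0,T;\mathcal R).
\]
The dissipation form is
\[
\mathfrak d_t(u,\varphi)=2\int_{\cF(t)}D(u_F):D(\varphi_F)+2\alpha\int_{\partial\Omega}u_F\cdot\varphi_F+2\alpha\int_{\partial\cS(t)}(u_F-u_S)\cdot(\varphi_F-\varphi_S).
\]

\begin{Definition}\label{def}
A weak solution on $[0,T)$ with data $(\cS_0,u_0)$ is a pair $(\cS,u)$ such that
\begin{itemize}
\item $u\in\mathcal V_T$;
\item $\cS(t)\subset\Omega$ for all $t\in[0,T)$, and \eqref{motion} holds with $h,\theta$ locally Lipschitz;
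\item for all $\varphi\in\mathcal W_{0,T}$,
\begin{multline}\label{weak}
-\int_0^T\Big(\int_{\cF(t)}u_F\cdot(\partial_t+u_F\cdot\nabla)\varphi_F+\int_{\cS(t)}\rho\,u_S\cdot\partial_t\varphi_S\Big)dt\\
+\int_0^T\mathfrak d_t(u,\varphi)\,dt=\int_\Omega\rho(0)\,u_0\cdot\varphi(0).
\end{multline}
\end{itemize}
\end{Definition}

This is \cite[Definition 1]{B}. There, \eqref{motion} is expressed as the transport equation $\partial_t1_{\cS}+\div(1_{\cS}u_S)=0$. The two forms are equivalent by the method of characteristics, because $u_S$ is affine in $x$ with bounded coefficients. As $\cS(t)$ is compact, the inclusion $\cS(t)\subset\Omega$ means that there is no collision before $T$. No energy inequality is assumed.

\subsection{An existence result}

The following result is recalled for context and is not used below.

\begin{Theorem}[{\cite{GVH}, \cite[Theorem 1]{B}}]
If $\Omega$ is connected, then for all data $(\cS_0,u_0)$ there is a weak solution on some $[0,T)$, where either $T=\infty$ or $\operatorname{dist}(\cS(t),\partial\Omega)\to0$ as $t\to T$.
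\end{Theorem}

\section{Main results}

We prove Theorems 2 and 3 of \cite{B}, which read as follows.

\begin{Theorem}\label{th:energy}
Let $(\cS,u)$ be a weak solution on $[0,T)$ with data $(\cS_0,u_0)$. Then $u\in C^0([0,T);L^2_\sigma(\Omega))$, $u(0)=u_0$, and for every $s\in[0,T)$
\begin{equation}\label{energy}
\frac12\int_\Omega\rho(s)|u(s)|^2+\int_0^s\mathfrak d_t(u,u)\,dt=\frac12\int_\Omega\rho(0)|u_0|^2 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{th:unique}
Two weak solutions on $[0,T)$ with the same data $(\cS_0,u_0)$ coincide.
\end{Theorem}

\section{Introduction to the proofs}\label{sec:prep}

\subsection{Classical facts}

We use the following textbook results \cite{BF,LM}. In the first three, $\mathcal O\subset\R^2$ is a smooth bounded open set.
\begin{itemize}
\item[(F1)] \emph{Helmholtz decomposition.} $L^2_\sigma(\mathcal O)$ is the set of divergence-free $L^2$ fields with zero normal trace. Its orthogonal complement is $\nabla H^1(\mathcal O)$.
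\item[(F2)] \emph{Neumann problem.} Let $k\geq1$, $f\in H^{k-1}(\mathcal O)$ and $g\in H^{k-1/2}(\partial\mathcal O)$. Any weak solution $\pi\in H^1(\mathcal O)$ of $\Delta\pi=f$, $\partial_n\pi=g$ satisfies $\|\nabla\pi\|_{H^k}\leq C(\|f\|_{H^{k-1}}+\|g\|_{H^{k-1/2}})$.
\item[(F3)] \emph{Inequalities of Korn and Ladyzhenskaya.} For $v\in H^1(\mathcal O;\R^2)$,
\[
\|v\|_{H^1}\leq C(\|D(v)\|_{L^2}+\|v\|_{L^2}),\qquad \|v\|_{L^4}^2\leq C\|v\|_{L^2}\|v\|_{H^1}.
\]
\item[(F4)] \emph{Lions--Magenes lemma.} Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces and $I$ a compact interval. The space $W(I)=L^2(I;V)\cap H^1(I;V')$ embeds continuously in $C^0(I;H)$ and contains $C^1(I;V)$ as a dense subspace. For $z\in W(I)$, $\frac{d}{dt}\|z\|_H^2=2\langle z',z\rangle$.
\end{itemize}

\subsection{The energy space}

Fix a position $\cS_*\subset\Omega$ of the body. Let $\cF_*=\Omega\setminus\cS_*$, let $\rho_*$ be the corresponding density on $\Omega$, and put the origin at the centre of mass of $\cS_*$. All choices and constants in Section \ref{sec:prep} depend only on these data and on $\alpha$.

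For $k\geq0$, let $E^k\simeq H^k(\cF_*)\times\R^3$ be the space of fields $v$ on $\Omega$ whose restriction $v_F$ to $\cF_*$ is in $H^k$ and whose restriction to $\cS_*$ is a rigid field $v_S=\ell_v+r_vy^\perp$. We equip $E^0$ with the scalar product
\[
(v,w)=\int_\Omega\rho_*\,v\cdot w=\int_{\cF_*}v\cdot w+m\,\ell_v\cdot\ell_w+\mathcal J\,r_vr_w ,
\]
and we set
\[
H=E^0\cap L^2_\sigma(\Omega),\qquad V=H\cap E^1,\qquad \mathcal D=H\cap\bigcap_kE^k .
\]
By (F1), a field $v\in E^0$ belongs to $H$ exactly when
\begin{equation}\label{H}
\div v_F=0\ \text{ in }\cF_*,\qquad v_F\cdot n=0\ \text{ on }\partial\Omega,\qquad v_F\cdot n=v_S\cdot n\ \text{ on }\partial\cS_* .
\end{equation}
We write
\[
\|v\|_H^2=(v,v),\qquad \|v\|_V^2=\|v\|_H^2+\|\nabla v_F\|_{L^2(\cF_*)}^2,\qquad [v]=\|v\|_H^{1/2}\|v\|_V^{1/2}.
\]

\begin{Lemma}\label{lem:P}
\begin{itemize}
\item[(a)] The orthogonal projection $P:E^0\to H$ is bounded on each $E^k$.
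\item[(b)] $\mathcal D$ is dense in $H$ and in $V$.
\item[(c)] If $w\in\mathcal D$, then $w_F$ extends to a field $\tilde w\in C^\infty(\overline\Omega)\cap L^2_\sigma(\Omega)$.
\end{itemize}
\end{Lemma}

The short proof is given in Section \ref{sec:P}. By (b), $V\subset H\subset V'$ is a Gelfand triple.

\subsection{Change of variables}

A displacement of the body is a point $q=(\eta,\vartheta)\in\R^2\times\R$. We set
\[
R_q(y)=\eta+Q_\vartheta y,\qquad \cS_q=R_q(\cS_*),\qquad \cF_q=\Omega\setminus\cS_q .
\]
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\cS_*$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the fields
\[
\nabla^\perp(-\chi y_2),\qquad\nabla^\perp(\chi y_1),\qquad\nabla^\perp(\chi|y|^2/2)
\]
belong to $\mathcal D_\sigma(\Omega)$ and equal $e_1$, $e_2$ and $y^\perp$ near $\cS_*$. Let $\Phi^1,\Phi^2,\Phi^3$ be their flows, and define
\[
X_q=\Phi^1_{\eta_1}\circ\Phi^2_{\eta_2}\circ\Phi^3_{\vartheta},\qquad K_q=\nabla X_q .
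\]
Each $X_q$ is an area-preserving diffeomorphism of $\overline\Omega$, equal to the identity outside the support of $\chi$. It is smooth in $(q,y)$, as is its inverse, and $X_0=\Id$. If $q$ lies in a small open ball $\cQ$ centred at $0$, then $X_q=R_q$ near $\cS_*$, so $X_q$ maps $\cF_*$ onto $\cF_q$. From now on $q\in\cQ$. We shall shrink $\cQ$ twice.

Vector fields are transported by
\[
U_qv=(K_qv)\circ X_q^{-1}.
\]
Since $X_q$ preserves area, $U_q$ maps $\mathcal D_\sigma(\Omega)$ onto itself. Hence it is an automorphism of $L^2_\sigma(\Omega)$ and of $H^1_\sigma(\Omega)$. In both spaces $U_q$ and $U_q^{-1}$ are uniformly bounded and strongly continuous in $q$. For $v\in H$,
\begin{equation}\label{rigid}
U_qv=Q_\vartheta\ell_v+r_v(x-\eta)^\perp\quad\text{on }\cS_q .
\end{equation}
The corresponding velocity of the displacement is $L_qv=(Q_\vartheta\ell_v,r_v)\in\R^3$.

We have $K_q^TK_q=\Id$ on $\cS_*$, so multiplication by $K_q^TK_q$ acts on each $E^k$. Define the \emph{mass operator} on $H$ by
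\[
M_qv=P(K_q^TK_qv).
\]
If $\rho_q=\rho_*\circ X_q^{-1}$ is the density in the displaced position, then
\begin{equation}\label{M}
(M_qv,w)=\int_\Omega\rho_*\,K_qv\cdot K_qw=\int_\Omega\rho_q\,U_qv\cdot U_qw,\qquad v,w\in H .
\end{equation}
Thus $M_q$ is symmetric and $M_0=\Id$. By Lemma \ref{lem:P}(a), \emph{the map $q\mapsto M_q$ is smooth with values in $\mathcal L(V)$}, and not only in $\mathcal L(H)$. Shrink $\cQ$ so that $\|M_q-\Id\|\leq1/2$ in both operator norms. By the Neumann series,
\[
N_q=M_q^{-1}
\]
exists and is symmetric. It is a smooth, bounded and Lipschitz function of $q\in\cQ$, both in $\mathcal L(H)$ and in $\mathcal L(V)$.

\subsection{The viscous and inertial forms}

For $v\in H$, let $\dot X_q[v]$, $\dot K_q[v]$ and $\dot M_q[v]$ be the derivatives of $X_q$, $K_q$ and $M_q$ with respect to $q$ in the direction $L_qv$. They are linear in $v$ and depend on it only through $(\ell_v,r_v)$. The velocity relative to the moving coordinates is
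\[
\beta_q[v]=v-K_q^{-1}\dot X_q[v].
\]
On $\cS_*$ we have $\dot X_q[v]=Q_\vartheta(\ell_v+r_vy^\perp)=K_qv$, so
\begin{equation}\label{beta}
\beta_q[v]=0\quad\text{on }\cS_* .
\end{equation}
For $v,\tilde v,w\in V$ define
\begin{align*}
a_q(v,w)&=2\int_{\cF_q}D(U_qv):D(U_qw)+2\alpha\int_{\partial\Omega}v_F\cdot w_F\\
&\qquad+2\alpha\int_{\partial\cS_*}(v_F-v_S)\cdot(w_F-w_S),\\
b_q(v,\tilde v,w)&=\int_\Omega\rho_*\,K_qv\cdot\dot K_q[\tilde v]\,w+\int_{\cF_*}K_qv\cdot(\beta_q[\tilde v]\cdot\nabla)(K_qw).
\end{align*}
Since $X_q$ is an isometry near $\partial\cF_*$, $a_q(v,w)$ is the dissipation form of $U_qv$ and $U_qw$ for the body $\cS_q$. In terms of momenta, these forms become
\[
A_q(z,w)=a_q(N_qz,w),\qquad B_q(z,\tilde z,w)=b_q(N_qz,N_q\tilde z,w).
\]

\begin{Lemma}\label{lem:forms}
If $\cQ$ is small enough, there are $C,\kappa>0$ such that the following hold for all $q,\tilde q\in\cQ$ and $v,w,z,\tilde z\in V$.
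\begin{itemize}
\item[(a)] $|A_q(z,w)|\leq C\|z\|_V\|w\|_V$ and $|B_q(z,\tilde z,w)|\leq C[z][\tilde z]\|w\|_V$. The differences $A_q-A_{\tilde q}$ and $B_q-B_{\tilde q}$ obey the same bounds with $C|q-\tilde q|$ in place of $C$.
\item[(b)] $A_q(w,w)\geq\kappa\|w\|_V^2-\|w\|_H^2$.
\item[(c)] $b_q(v,v,v)=\frac12(\dot M_q[v]v,v)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The matrix $D(U_qv)\circ X_q$ is the symmetric part of $\nabla(K_qv)K_q^{-1}$. So $a_q$, like $b_q$, is a sum of integrals over fixed sets with coefficients smooth in $(q,y)$. By the trace theorem, $a_q$ and its $q$-derivatives are bounded by $C\|v\|_V\|w\|_V$. In $b_q$ no derivative falls on $v$ or $\tilde v$. By H\"older's inequality and (F3), $b_q$ and its $q$-derivatives are therefore bounded by
\[
C\big(\|v\|_{L^4(\cF_*)}+\|v\|_H\big)\big(\|\tilde v\|_{L^4(\cF_*)}+\|\tilde v\|_H\big)\|w\|_V\leq C[v][\tilde v]\|w\|_V .
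\]
It remains to use that $N_q$ is bounded and Lipschitz in $\mathcal L(V)$ and $\mathcal L(H)$, which also gives $[N_qz]\leq C[z]$ and $[(N_q-N_{\tilde q})z]\leq C|q-\tilde q|[z]$.

(b) Since $A_0=a_0$ and $\alpha\geq0$, Korn's inequality gives $A_0(w,w)+\|w\|_H^2\geq2\kappa\|w\|_V^2$ for some $\kappa>0$. By (a), the claim follows once $\cQ$ is so small that $C|q|\leq\kappa$.

(c) By \eqref{M}, the first integral in $b_q(v,v,v)$ equals $\frac12(\dot M_q[v]v,v)$. The field $\Lambda=\dot X_q[v]\circ X_q^{-1}$ is the velocity of a family of area-preserving maps, so it belongs to $\mathcal D_\sigma(\Omega)$. Hence $\beta_q[v]=v-U_q^{-1}\Lambda$ belongs to $V$. By \eqref{H} and \eqref{beta}, it is divergence free in $\cF_*$ and tangent to all of $\partial\cF_*$. So the second integral, $\frac12\int_{\cF_*}\beta_q[v]\cdot\nabla|K_qv|^2$, vanishes.
\end{proof}

\section{Regularity in time}

Let $(\cS,u)$ be a weak solution and $t_0\in[0,T)$. We apply Section \ref{sec:prep} with $\cS_*=\cS(t_0)$, after moving the origin to $h(t_0)$. Then $\cS(t)=\cS_{q(t)}$, where
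\[
q(t)=(h(t)-h(t_0),\,\theta(t)-\theta(t_0)).
\]
Let $I$ be a compact interval which is a neighbourhood of $t_0$ in $[0,T)$ and on which $q(t)\in\cQ$. On $I$ we define the velocity and the momentum in the fixed configuration by
\[
v(t)=U_{q(t)}^{-1}u(t),\qquad z(t)=M_{q(t)}v(t).
\]

\begin{Proposition}\label{prop}
We have $z\in W(I)$. For almost every $t\in I$ and all $w\in V$,
\begin{equation}\label{system}
\langle z',w\rangle+A_q(z,w)=B_q(z,z,w),\qquad q'=L_qN_qz .
\end{equation}
If $t_0=0$, then $z(0)=u_0$.
\end{Proposition}

\begin{proof}
Since $u\in\mathcal V_T$, we have $v\in L^\infty(I;H)\cap L^2(I;V)$. The same holds for $z$, because $M_q$ is bounded on $H$ and on $V$. Comparing \eqref{motion} with \eqref{rigid} gives $q'=L_qv=L_qN_qz$.

Let $w\in\mathcal D$ and $\phi(t)=U_{q(t)}w$. Let $\zeta$ be smooth and compactly supported in the interior of $I$; if $t_0=0$, we also allow $\zeta(0)\neq0$. Then $\zeta\phi\in\mathcal W_{0,T}$. Indeed its fluid part is $\zeta U_q\tilde w$, with $\tilde w$ from Lemma \ref{lem:P}(c), and its solid part is given by \eqref{rigid}. Both are smooth in $x$ and Lipschitz in $t$, since $q$ is Lipschitz.

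Differentiate the identity $\phi(t,X_{q(t)}(y))=K_{q(t)}(y)w(y)$ in $t$ and in $y$, separately on $\cF_*$ and on $\cS_*$. As $q'=L_qv$, we find
\[
(\partial_t\phi)\circ X_q+\big((\nabla\phi)\circ X_q\big)\dot X_q[v]=\dot K_q[v]w,\qquad \big((\nabla\phi)\circ X_q\big)K_q=\nabla(K_qw).
\]
Together with $u\circ X_q=K_qv$, this gives
\[
\big(\partial_t\phi+(u\cdot\nabla)\phi\big)\circ X_q=\dot K_q[v]w+(\beta_q[v]\cdot\nabla)(K_qw).
\]
The last term vanishes on $\cS_*$ by \eqref{beta}. Moreover $u_S\cdot(u_S\cdot\nabla)\phi_S=0$, because $\nabla\phi_S$ is skew-symmetric. Therefore
\[
\int_{\cF(t)}u_F\cdot(\partial_t+u_F\cdot\nabla)\phi_F+\int_{\cS(t)}\rho\,u_S\cdot\partial_t\phi_S=b_q(v,v,w)=B_q(z,z,w).
\]
We also have $\mathfrak d_t(u,\phi)=a_q(v,w)=A_q(z,w)$, and $\int_\Omega\rho\,u\cdot\phi=(z,w)$ by \eqref{M}. So \eqref{weak} with $\varphi=\zeta\phi$ reads
\begin{equation}\label{distr}
-\int_I\zeta'\,(z,w)\,dt+\int_I\zeta\,\big(A_q(z,w)-B_q(z,z,w)\big)\,dt=
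\begin{cases}\zeta(0)(u_0,w)&\text{if }t_0=0,\\0&\text{if }t_0>0.\end{cases}
\end{equation}
By Lemma \ref{lem:forms}(a),
\[
\|A_q(z,\cdot)-B_q(z,z,\cdot)\|_{V'}\leq C(1+\|z\|_H)\|z\|_V\in L^2(I).
\]
Since $\mathcal D$ is dense in $V$, \eqref{distr} holds for all $w\in V$. Hence $z'\in L^2(I;V')$ and \eqref{system} holds. If $t_0=0$, an integration by parts in \eqref{distr} gives $z(0)=u_0$.
\end{proof}

\section{Proof of Theorem \ref{th:energy}}

Fix $t_0\in[0,T)$ and keep the notation of Proposition \ref{prop}. By (F4), $z\in C^0(I;H)$. So $u=U_qN_qz$ has a representative which is continuous on $I$ with values in $L^2_\sigma(\Omega)$. As $t_0$ is arbitrary, $u\in C^0([0,T);L^2_\sigma(\Omega))$. Taking $t_0=0$ gives $u(0)=z(0)=u_0$.

By \eqref{M}, the kinetic energy $\mathcal E=\frac12\int_\Omega\rho|u|^2$ equals $\frac12(N_qz,z)$ at every point of $I$. It is absolutely continuous on $I$, with
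\begin{equation}\label{product}
\mathcal E'=\langle z',N_qz\rangle+\tfrac12\big((N_q)'z,z\big),
\end{equation}
where $(N_q)'$ is the time derivative of $N_{q(t)}$. Indeed, keep the Lipschitz curve $q$ fixed. For $z\in C^1(I;V)$, \eqref{product} is the product rule together with the symmetry of $N_q$. Its integrated form extends to $W(I)$ by (F4), since $N_q$ is bounded on $V$.

Now $N_qz=v$ and $(N_q)'=-N_q\dot M_q[v]N_q$. Taking $w=v$ in \eqref{system} and using Lemma \ref{lem:forms}(c), we obtain
\[
\mathcal E'=-a_q(v,v)+b_q(v,v,v)-\tfrac12(\dot M_q[v]v,v)=-\mathfrak d_t(u,u).
\]
Thus $\mathcal E$ is locally absolutely continuous on $[0,T)$ with derivative $-\mathfrak d_t(u,u)$, which gives \eqref{energy}. \qed

\section{Proof of Theorem \ref{th:unique}}

Let $(\cS_i,u_i)$, $i=1,2$, be weak solutions with the same data. By Theorem \ref{th:energy}, the triples $(h_i,\theta_i,u_i)$ are continuous in time and agree at $t=0$. It is therefore enough to show that if they agree at some $t_0\in[0,T)$, then they agree on an interval $[t_0,t_1]$ with $t_1>t_0$.

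Apply Proposition \ref{prop} to both solutions at $t_0$. The reference position is the same, so we obtain two solutions $(q_i,z_i)$ of the same system \eqref{system} on some interval $[t_0,t_1]$. Set
\[
\hat q=q_1-q_2,\qquad \hat z=z_1-z_2,\qquad g=\|z_1\|_V+\|z_2\|_V\in L^2(t_0,t_1).
\]
From here on, $C$ may depend on $\max_t\|z_i\|_H$; in particular $[z_i]^2\leq Cg$. Subtract the two equations, take $w=\hat z$ and use (F4):
\begin{align*}
\frac12\frac{d}{dt}\|\hat z\|_H^2+A_{q_1}(\hat z,\hat z)
&=(A_{q_2}-A_{q_1})(z_2,\hat z)+(B_{q_1}-B_{q_2})(z_2,z_2,\hat z)\\
&\quad+B_{q_1}(\hat z,z_1,\hat z)+B_{q_1}(z_2,\hat z,\hat z).
\end{align*}
By Lemma \ref{lem:forms}(a) and Young's inequality, the right-hand side is at most
\[
Cg\,|\hat q|\,\|\hat z\|_V+Cg^{1/2}\|\hat z\|_H^{1/2}\|\hat z\|_V^{3/2}\leq\kappa\|\hat z\|_V^2+Cg^2\big(|\hat q|^2+\|\hat z\|_H^2\big).
\]
The term $\kappa\|\hat z\|_V^2$ is absorbed thanks to Lemma \ref{lem:forms}(b). The second equation in \eqref{system} gives $|\hat q'|\leq C(|\hat q|+\|\hat z\|_H)$. Altogether,
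\[
\frac{d}{dt}\big(|\hat q|^2+\|\hat z\|_H^2\big)\leq C(1+g^2)\big(|\hat q|^2+\|\hat z\|_H^2\big).
\]
Since $\hat q(t_0)=0$ and $\hat z(t_0)=0$, Gr\"onwall's lemma gives $q_1=q_2$ and $z_1=z_2$ on $[t_0,t_1]$. On this interval the positions of the bodies therefore agree, and so do the velocities $u_i=U_{q_i}N_{q_i}z_i$. \qed

\section{Proof of Lemma \ref{lem:P}}\label{sec:P}

(a) The case $k=0$ is clear. Let $k\geq1$, $f\in E^k$ and $v=Pf$. Since $\|v\|_H\leq C\|f\|_{E^0}$, the rigid part satisfies $|\ell_v|+|r_v|\leq C\|f\|_{E^0}$. Every field of $L^2_\sigma(\cF_*)$, extended by zero, belongs to $H$ and is thus orthogonal to $f-v$. By (F1), $f_F-v_F=\nabla\pi$ for some $\pi\in H^1(\cF_*)$. By \eqref{H}, $\pi$ is a weak solution of
\[
\Delta\pi=\div f_F\ \text{ in }\cF_*,\qquad\partial_n\pi=f_F\cdot n\ \text{ on }\partial\Omega,\qquad\partial_n\pi=(f_F-v_S)\cdot n\ \text{ on }\partial\cS_* .
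\]
Then (F2) and the trace theorem give
\[
\|\nabla\pi\|_{H^k}\leq C\big(\|f_F\|_{H^k}+|\ell_v|+|r_v|\big)\leq C\|f\|_{E^k}.
\]
Hence $\|v\|_{E^k}\leq C\|f\|_{E^k}$.

(b) The space $\bigcap_kE^k\simeq C^\infty(\overline{\cF_*})\times\R^3$ is dense in $E^0$ and in $E^1$. By (a), $P$ maps it into $\mathcal D$, and maps $E^0$ and $E^1$ continuously onto $H$ and $V$ respectively.

(c) Extended by zero, $w$ is divergence free in $\R^2$, so $w=\nabla^\perp\psi$ with $\psi\in H^1_{\mathrm{loc}}(\R^2)$. The restriction of $\psi$ to $\cF_*$ is smooth up to the boundary, and we extend it to $\tilde\psi\in C^\infty(\overline\Omega)$. The field $\tilde w=\nabla^\perp\tilde\psi$ is divergence free and equals $w$ on $\cF_*$. In particular it is tangent to $\partial\Omega$, so it belongs to $L^2_\sigma(\Omega)$. \qed

\medskip
Part (a) is where the slip conditions are essential. The correction $\nabla\pi$ changes the tangential trace, so $P$ would not respect a no-slip condition. The argument as given therefore does not cover the no-slip theorem of \cite{GS}.

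\end{document}
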